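# Exact asymptotics for the metric entropy of convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $L^q$-entropy of the $L^p$-ball of convex functions on a box in $\mathbb R^d$, $q<p$, is known to have order $\varepsilon^{-d/2}$. We prove that the normalized entropy converges. Up to a constant depending only on $d$ and $q$, the limit is a power of the supremum of a Monge–Ampère functional. For $p<\infty$ this holds on every convex body, with an exact criterion for finiteness, and we also determine the order of the entropy on every convex body, with constants independent of the body. Finally, we settle the critical case on the Euclidean ball.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a convex body and let $1\le q<p\le\infty$. Let $\mathcal C_p=\mathcal C_p(\Omega)$ be the set of convex functions on $\operatorname{int}\Omega$ with $\|f\|_{L^p(\Omega)}\le1$. For a class of functions $X$, let $H(X,E,\varepsilon)$ be the logarithm of the least number of closed $\varepsilon$-balls of $L^q(E)$, with arbitrary centres, that cover $X|_E$. Write $H(\varepsilon)=H(\mathcal C_p,\Omega,\varepsilon)$ and
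$$\gamma=\frac1q-\frac1p,\qquad \sigma=\frac2{2+d\gamma},\qquad \alpha=\frac q{2q+d}.$$
Thus $1-\sigma=\sigma d\gamma/2$ and $1/\alpha=d/p+2/\sigma$. Unless stated otherwise, the constants $c,C$ and those implied by $\lesssim,\asymp$ depend only on $d,p,q$.

### Previous results

Bronshtein [4] found the order $\varepsilon^{-d/2}$ for bounded Lipschitz convex functions. On boxes, $H(\varepsilon)$ has the same order. This was proved for $p=\infty$ by Gao [11] and Dryanov [8] when $d=1$, and by Guntuboyina and Sen [16] for all $d$. Guntuboyina [15] proved it for all $p>q$.

The strongest general results I know are those of Gao and Wellner [12]. For $|\Omega|=1$ and small $\varepsilon$ they show that $H(\varepsilon)\gtrsim\varepsilon^{-d/2}$, and that $H(\varepsilon)\lesssim m\varepsilon^{-d/2}$ if $\Omega$ can be triangulated into $m$ simplices. For general $\Omega$ they give an upper bound through simplicial approximations, which yields
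$$
H(\varepsilon)\lesssim
\begin{cases}
\varepsilon^{-d/2},&\gamma>1-1/d,\\
\varepsilon^{-d/2}(\log\frac1\varepsilon)^{(d+1)/2},&\gamma=1-1/d,\\
\varepsilon^{-(d-1)/(2\gamma)},&\gamma<1-1/d.
\end{cases}\tag{1}
$$
They show that the third line is attained by the ball when $p=\infty$. They have no matching lower bound in the critical case.

### New results

For $x\in\operatorname{int}\Omega$ let $K_x=(\Omega-x)\cap(x-\Omega)$, and let $u(x)=|K_x|$ be Macbeath's function. Define
$$
\mathcal A=\sup_{f\in\mathcal C_p}\int_\Omega(\det D^2f)^{\alpha}\,dx,\qquad J=\int_\Omega u^{-\sigma}\,dx,
$$
where $D^2f$ is the almost everywhere defined (Alexandrov) Hessian.

**Theorem 1.** *There is a constant $\kappa=\kappa(d,q)\in(0,\infty)$ with the following property. If $p<\infty$, or if $p=\infty$ and $J<\infty$, then*
$$\lim_{\varepsilon\to0}\varepsilon^{d/2}H(\varepsilon)=\kappa\,\mathcal A^{\,1+d/(2q)}\in(0,\infty].$$
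*In these cases the limit is finite if and only if $J<\infty$. For $p<\infty$ it is $\asymp J^{1/\sigma}$. We have $J<\infty$ for every polytope, and for every convex body when $\gamma>1-1/d$.*

In particular, for all $1\le q<p\le\infty$, the two-sided bound in the main theorem of [15] becomes an asymptotic equality.

The next theorem also covers the domains on which the limit is infinite. Put
$$\varphi_t(y)=\min(1,t/y)^\sigma,\qquad V(t)=\int_\Omega\varphi_t(u(x))\,dx,\qquad u_*=\sup u .$$
The function $V$ is an increasing bijection from $(0,u_*)$ onto $(0,|\Omega|)$. Define $t_\varepsilon$ by $V(t_\varepsilon)=\varepsilon^{1/\gamma}$.

**Theorem 2.** *Let $p<\infty$. For every convex body $\Omega$ and all $0<\varepsilon<c|\Omega|^\gamma$,*
$$H(\varepsilon)\asymp \varepsilon^{1/\gamma}/t_\varepsilon .$$
*The constants do not depend on $\Omega$. The upper bound also holds for $p=\infty$.*

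**Theorem 3.** *Let $\Omega$ be the Euclidean unit ball, $d\ge2$, and let $\varepsilon$ be small. If $p<\infty$, all three bounds in (1) give the exact order of $H(\varepsilon)$. If $p=\infty$ and $q=d/(d-1)$, then*
$$H(\varepsilon)\asymp\varepsilon^{-d/2}\big(\log\tfrac1\varepsilon\big)^{1/2}.$$

For example, bounded convex functions on a disc have $L^2$-entropy of order $\varepsilon^{-1}\sqrt{\log(1/\varepsilon)}$.

The constant $\kappa$ is defined by a local problem in Section 4, and I do not have a closed form for it. For $p=\infty$ and $J=\infty$, I do not determine the order on general domains.

### Borrowed ideas

The functional $\int(\det D^2f)^\alpha$ is known from piecewise affine approximation of a single convex function or body [1, 5, 14]. Coverings by Macbeath regions come from [3, 10], and the function $\log\Phi$ in Section 3 is the universal barrier of [18]. Section 4 uses a Lagrangian formulation and self-similarity, as in quantization theory [7, 13], and the greedy covering argument of [6, 17]. Theorem 1 is analogous to Bárány's count of convex lattice polygons by maximal affine perimeter [2].

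### Standard tools

Besides the theorems of John, Alexandrov, Brunn–Minkowski and Rogers–Shephard, we use two facts.

**(B)** (Bronshtein [4]; see also [12].) The convex functions on a convex body $K$ that are bounded by $L$ and $L$-Lipschitz have sup-norm $\delta$-entropy at most $C(d,L,\operatorname{diam}K)\,\delta^{-d/2}$ for all $\delta>0$.

**(L)** ([9, §6.3].) If $f$ is convex on a ball $B(x,r)$, then on $B(x,r/2)$ both $|f|$ and $r\operatorname{Lip}f$ are at most $C_d\operatorname{avg}_{B(x,r)}|f|$.

We also need a smoothing remark. Suppose $0\in\operatorname{int}\Omega$, $f\in\mathcal C_p$ and $0<\lambda<1$, and let $\varrho_\delta$ be a mollifier. For small $\delta$, the function $\lambda^{d/p}(f*\varrho_\delta)(\lambda x)$ lies in $\mathcal C_p$ and is smooth near $\Omega$. Let $\delta\to0$ and then $\lambda\to1$. This shows that smooth functions are $L^q$-dense in $\mathcal C_p$, so they have the same covering numbers, and conventions about boundary values do not matter. Since $D^2(f*\varrho_\delta)\to D^2f$ a.e., Fatou's lemma shows that they also give the same supremum $\mathcal A$.

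## 2. Geometry and a general upper bound

Let $\|\cdot\|_x$ be the norm with unit ball $K_x$, and let $w(t)=|\{u<t\}|$. Note that $w\le V$.

**Lemma 4.**

(a) *If $y\in x+\lambda K_x$ and $0<\lambda<1$, then $(1-\lambda)K_x\subset K_y\subset(1+\lambda)K_x$.*

(b) *There are countably many points $x_i$ such that, with $K_i=K_{x_i}$, the sets $M_i^-=x_i+\frac19K_i$ are disjoint, the sets $M_i=x_i+\frac14K_i$ cover $\operatorname{int}\Omega$, and each point lies in at most $C$ of the sets $M_i^+=x_i+\frac12K_i$.*

(c) *For $0<t<u_*$ and $0<\lambda<1$,*
$$w(\lambda^dt)\le d\lambda\,w(t),\qquad V(\lambda t)\le\big(d\lambda^{1/(2d)}+\lambda^{\sigma/2}\big)V(t).$$

*Proof.* (a) Write $y=x+\lambda z_0$ with $z_0\in K_x$. For $z\in K_x$ we have $y\pm(1-\lambda)z\in x+K_x\subset\Omega$. For $z\in K_y$ we have
$$x\pm\frac z{1+\lambda}=\frac{(y\pm z)+\lambda(x-z_0)}{1+\lambda}\in\Omega .$$

(b) Take a maximal disjoint family of sets $x_i+\frac19K_i$. Any set $x+\frac19K_x$ meets some $M_i^-$. Then (a) gives $K_x\subset\frac54K_i$, so $x\in x_i+(\frac19+\frac5{36})K_i=M_i$. If $z\in M_i^+$, then (a) shows that $M_i^-\subset z+2K_z$ and $|M_i^-|\ge(2/27)^d|K_z|$. This bounds the overlap.

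(c) Since $K_{(1-\lambda)x+\lambda y}\supset\lambda K_y$, we have
$$(1-\lambda)\operatorname{int}\Omega+\lambda\{u\ge t\}\subset\{u\ge\lambda^dt\}.$$
By Brunn–Minkowski,
$$\Big(1-\frac{w(\lambda^dt)}{|\Omega|}\Big)^{1/d}\ge1-\lambda+\lambda\Big(1-\frac{w(t)}{|\Omega|}\Big)^{1/d}\ge1-\lambda\frac{w(t)}{|\Omega|}.$$
Bernoulli's inequality gives the first claim. For the second, the set $\{u<\sqrt\lambda\,t\}$ has measure at most $d\lambda^{1/(2d)}V(t)$, and outside it $\varphi_{\lambda t}(u)\le\lambda^{\sigma/2}\varphi_t(u)$. ∎

Put $v_i=|K_i|$. By (a), $u\asymp v_i$ and $\|\cdot\|_x\asymp\|\cdot\|_{x_i}$ on $M_i^+$. Hence
$$\sum_iv_i\varphi_t(v_i)\asymp V(t),\qquad\sum_iv_i^{1-\sigma}\asymp J.\tag{2}$$

By John's theorem there are affine coordinates in which $B(0,1)\subset K_i\subset B(0,\sqrt d)$. Applying (L) and (B) in these coordinates gives the following.

**Lemma 5.** *For $b,n>0$, the convex functions with $\operatorname{avg}_{M_i^+}|f|\le b$ are bounded by $Cb$ on $M_i$. They can be covered in the sup-norm on $M_i$ by at most $e^{Cn}$ balls of radius $bn^{-2/d}$.*

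**Proposition 6.** *Let $I$ be a set of indices, $E\subset\bigcup_{i\in I}M_i$ measurable, and $t>0$. If $\sum_{i\in I}v_i\varphi_t(v_i)\le W$, then*
$$H(\mathcal C_p,E,CW^\gamma)\le CW/t .$$

*Proof.* Let $W_i=v_i\varphi_t(v_i)$, $I'=\{i\in I:v_i>t\}$ and $m=|I'|$. For $i\in I'$ put $n_i=W_i/t=(v_i/t)^{1-\sigma}\ge1$. Then $m\le\sum n_i\le W/t$.

The sets $M_i$ with $i\in I\setminus I'$ have total volume at most $W$. On their union we approximate by $0$. By Hölder's inequality the error is at most $W^\gamma$.

For the other sets we first discretize the distribution of the $L^p$-mass, as in [12]. If $p<\infty$, associate with $f$ the positive integers
$$k_i=1+\big\lfloor m\|f\|^p_{L^p(M_i^+)}\big\rfloor,\qquad i\in I'.$$
Their sum is at most $Cm$, so at most $2^{Cm}$ vectors $(k_i)$ occur. Fix one and put $b_i=(k_i/m)^{1/p}$. If $p=\infty$, put $b_i=1$. In both cases $\|f\|_{L^p(M_i^+)}\le b_i$ and $\|(b_i)\|_{\ell^p}\le C$.

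By Lemma 5, at most $e^{Cn_i}$ functions approximate all such $f$ in $L^q(M_i)$ to within
$$Cb_iv_i^\gamma n_i^{-2/d}=Cb_iW_i^\gamma .$$
Patch these approximations together. By Hölder's inequality the total error is at most $C(\sum b_i^qW_i^{\gamma q})^{1/q}\lesssim W^\gamma$. The logarithm of the number of approximants is at most $C(m+\sum n_i)\lesssim W/t$. ∎

Taking $W=t^\sigma\sum_{i\in I}v_i^{1-\sigma}$ and varying $t$, we obtain
$$H(\mathcal C_p,E,\varepsilon)\lesssim\Big(\sum_{i\in I}v_i^{1-\sigma}\Big)^{1/\sigma}\varepsilon^{-d/2}\qquad\text{for all }\varepsilon>0.\tag{3}$$

## 3. Lower bounds and the proof of Theorem 2

**Lemma 7.** *Let $p<\infty$ and $0<t<u_*$. There is a smooth convex function $f_t$ on $\operatorname{int}\Omega$ with*
$$\|f_t\|_p^p\lesssim V(t),\qquad D^2f_t(x)[z,z]\gtrsim\varphi_t(u(x))^{1/p}\|z\|_x^2 .$$

*Proof.* Let $h_\Omega$ be the support function of $\Omega$, let $L=(\Omega-x)^\circ$ be the polar body, and put
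$$\Phi(x)=\int_{\mathbb R^d}e^{x\cdot y-h_\Omega(y)}\,dy=d!\,|L| .$$
The body $K_x^\circ=\operatorname{conv}(L\cup-L)$ lies between $L$ and $L-L$. The Rogers–Shephard inequality and John's theorem give $\Phi(x)\asymp|K_x^\circ|\asymp1/u(x)$.

The Hessian of $\log\Phi$ is the covariance matrix of the probability density $e^{x\cdot y-h_\Omega(y)}/\Phi(x)$. On $L$ this density is at least $1/(e\,d!\,|L|)$. Therefore
$$D^2\log\Phi(x)[z,z]\gtrsim\min_{a\in\mathbb R}\operatorname{avg}_{y\in L}(z\cdot y-a)^2\gtrsim\Big(\max_Lz\cdot y-\min_Lz\cdot y\Big)^2\ge\|z\|_x^2 .$$
The second step follows by integrating over the John ellipsoid of $L$. The third uses $0\in L$ and $\|z\|_x=\max_L|z\cdot y|$.

Set $f_t=\log(1+(t\Phi)^{\sigma/p})$. This is a convex increasing function of $\log\Phi$, with derivative $\asymp\varphi_t(u)^{1/p}$. The Hessian bound follows.

On $\{u\ge t\}$ we have $f_t^p\lesssim\varphi_t(u)$. On $\{2^{-k-1}t\le u<2^{-k}t\}$, $k\ge0$, we have $f_t\lesssim k+1$. By Lemma 4(c), the latter set has measure at most $d2^{-k/d}V(t)$. Summing over $k$ gives the norm bound. ∎

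Comparing the volume of the ellipsoid defined by $D^2f_t(x)$ with $|K_x|$, we get
$$\det D^2f_t\gtrsim\varphi_t(u)^{d/p}u^{-2}\ge t^{-2}\varphi_t(u)^{1/\alpha}.$$
Normalizing $f_t$ in $L^p$ gives $\mathcal A\gtrsim t^{-2\alpha}V(t)^{1-d\alpha/p}=(V(t)/t^\sigma)^{2\alpha/\sigma}$. As $t\to0$, the ratio $V(t)/t^\sigma$ increases to $J$. Hence
$$\mathcal A^{1/(2\alpha)}\gtrsim J^{1/\sigma}\qquad(p<\infty).\tag{4}$$

**Lemma 8.** *Let $f$ be smooth and convex on $\operatorname{int}\Omega$, and let $I$ be finite and nonempty. Suppose that $b_i>0$, $n_i\ge1$ and $\Delta>0$ satisfy, for $i\in I$,*
$$D^2f[z,z]\ge b_i\|z\|_{x_i}^2\ \text{ on }M_i^-,\qquad b_i^qv_in_i^{-1-2q/d}\ge\Delta .$$
*Put $N=\sum_I n_i$. Then there are at least $e^{N/8}$ convex functions $g$ with $|g-f|\le\sum_Ib_i1_{M_i^-}$ and mutual $L^q$-distances at least $c(N\Delta)^{1/q}$.*

*Proof.* Fix a nonzero smooth $\psi$ supported in the open unit ball, with $0\le\psi\le1$ and $D^2\psi\ge-\mathrm{Id}/d$. In John coordinates for $K_i$ we have $D^2f\ge(b_i/d)\mathrm{Id}$ on $M_i^-$, and $M_i^-$ contains $\lceil n_i\rceil$ disjoint balls $B(y,r)$ with $r=cn_i^{-1/d}$. On each ball place the bump $b_ir^2\psi((x-y)/r)$. In the original coordinates, its $q$-th power has integral $\gtrsim b_i^qr^{2q+d}v_i\gtrsim\Delta$.

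Adding any subset of these $N'\ge N$ bumps to $f$ preserves convexity. By the Gilbert–Varshamov bound, there are at least $e^{N'/8}$ subsets whose pairwise symmetric differences have size at least $N'/4$. ∎

**Proof of Theorem 2.** Proposition 6 and (2) give $H(CV(t)^\gamma)\lesssim V(t)/t$. By Lemma 4(c), there is a constant $\lambda>0$ with $CV(\lambda t_\varepsilon)^\gamma\le\varepsilon$. Taking $t=\lambda t_\varepsilon$ proves the upper bound.

For the lower bound fix $t<u_*$. Apply Lemma 8 to $f_t$ with
$$I=\{i:v_i\ge(4d)^{-d}t\},\qquad b_i=c\,\varphi_t(v_i)^{1/p},\qquad n_i=\max(1,v_i/t)^{1-\sigma}.$$
Since $\sigma q/p+(1-\sigma)(1+2q/d)=1$, we may take $\Delta\asymp t$. The sets $M_i$, $i\in I$, cover $\{u\ge(2d)^{-d}t\}$. By Lemma 4(c),
$$tN\ge\sum_{i\in I}v_i\varphi_t(v_i)\gtrsim V(t)-w((2d)^{-d}t)\ge V(t)/2 .$$
The resulting functions have $L^p$-norm $\lesssim V(t)^{1/p}$, by Lemma 7 and (2). Their mutual distances are $\gtrsim V(t)^{1/q}$. After normalization we obtain a constant $c_0\in(0,1)$ with
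$$H(c_0V(t)^\gamma)\gtrsim V(t)/t .$$
Given $\varepsilon<c_0|\Omega|^\gamma$, choose $t$ with $c_0V(t)^\gamma=\varepsilon$. Then $V(t_\varepsilon)=c_0^{1/\gamma}V(t)$, so $t\asymp t_\varepsilon$ by Lemma 4(c). ∎

## 4. Proof of Theorem 1

### 4.1 Weighted covering numbers

Put $s=d/(2q+d)=1-2\alpha$. For $\beta>0$ define
$$P(X,E,\beta)=\log\inf\sum_je^{\beta D_j}.$$
The infimum is over finite covers of $X$ by sets $B(h_j,D_j)=\{g:\int_E|g-h_j|^q\le D_j\}$, with $h_j\in L^q(E)$ and $D_j\ge0$. The quantity $P$ is monotone in $X$ and has three further properties.

* **(P1)** $P(X,E\cup E',\beta)\le P(X,E,\beta)+P(X,E',\beta)$. To see this, take products of covers.
* **(P2)** $P$ is unchanged when a fixed function is added to all members of $X$. For $a>0$ and an invertible affine map $T$,
$$P(\{a\,g\circ T^{-1}:g\in X\},TE,\beta)=P(X,E,\beta a^q|\det T|).$$
* **(P3)** Suppose $X$ consists of uniformly bounded, uniformly Lipschitz convex functions on a convex body $K$. Then $P(X,E,\beta)\le C_{X,K}(\beta|E|)^s$ for all measurable $E\subset K$. Indeed, (B) gives $P\le C_{X,K}\delta^{-d/2}+\beta|E|\delta^q$, and we optimize over $\delta$.

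Let $\Lambda(a)=(1-s)s^{s/(1-s)}a^{1/(2\alpha)}$. Elementary calculus gives
$$\sup_{\beta>0}\,(a\beta^s-\beta\varepsilon^q)=\Lambda(a)\,\varepsilon^{-d/2}.\tag{5}$$
For $a>0$, the maximizer tends to infinity as $\varepsilon\to0$.

Let $Q=[-\frac12,\frac12]^d$ and $\omega(x)=|x|^2/2$. For $0<\eta\le1$, let $X_\eta$ be the set of convex functions $g$ on $2Q$ with $|g-\omega|\le\eta$. Define
$$\theta=\inf_{0<\eta\le1}\ \limsup_{\beta\to\infty}\beta^{-s}P(X_\eta,Q,\beta),\qquad\kappa=\Lambda(\theta).$$
These numbers depend only on $d$ and $q$. The limit claimed in Theorem 1 is $\Lambda(\theta\mathcal A)$.

By (L) and (P3), $\theta<\infty$. To see that $\theta>0$, add bumps of radius $r$ to $\omega$, as in Lemma 8. For small $r$ this gives $\exp(cr^{-d})$ members of $X_\eta$ with mutual $L^q(Q)$-distances at least $cr^2$, where $c$ is independent of $\eta$. A cover either has that many members or contains a ball of radius at least $cr^2/2$. So $P(X_\eta,Q,\beta)\gtrsim\min(r^{-d},\beta r^{2q})$. Taking $r=\beta^{-1/(2q+d)}$ gives $\theta>0$.

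The next lemma converts weighted covers into ordinary ones. It loses little when the domain is split into pieces that each contribute little.

**Lemma 9.** *Let $E$ be the disjoint union of $E_0,\dots,E_m$. Suppose that $P(X,E_i,\beta)<a_i\beta^s$ for all $i$ and all $\beta\ge\beta_0$. Put $a=\sum a_i$ and $a_*=\max a_i$. Then*
$$\limsup_{\varepsilon\to0}\varepsilon^{d/2}H(X,E,\varepsilon)\le\Lambda(a+a_*).$$

*Proof.* Fix $\lambda>1$ and let $\beta_k=\lambda^k\beta_0$. For each $i,k$ choose a cover $\mathcal U_{ik}$ of $X$ on $E_i$ with $\sum e^{\beta_kD}\le\exp(a_i\beta_k^s)$. Every member of it has $D\le a_i\beta_k^{s-1}$.

Given $g\in X$, choose for each $i,k$ a member $B(h_{ik},D_{ik})$ of $\mathcal U_{ik}$ containing $g$. Run through the following fixed sequence of *stages* $(k_0,\dots,k_m)$: start at $(0,\dots,0)$ and raise the coordinates by one, one at a time, in cyclic order. Stop at the first stage at which
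$$\sum_iD_{ik_i}\le\varepsilon^q .$$
This happens within $O(\log\frac1\varepsilon)$ stages, uniformly in $g$. The function equal to $h_{ik_i}$ on each $E_i$ is then within $\varepsilon$ of $g$. We count the tuples of balls that can be selected at each stage.

At the initial stage their number is bounded independently of $\varepsilon$. Consider a stage reached by raising a coordinate from $k$ to $k+1$. All its coordinates lie in $\{k,k+1\}$. So the sum of $\exp(\beta_k\sum_iD_i)$ over all tuples in $\prod_i\mathcal U_{ik_i}$ is at most $\exp(a\lambda^s\beta_k^s)$.

If we stop at this stage, we did not stop at the previous one. Only one term has changed, so the selected tuple has $\sum_iD_i>\varepsilon^q-a_*\beta_k^{s-1}$. By (5), the number of such tuples is at most
$$\exp\big((a\lambda^s+a_*)\beta_k^s-\beta_k\varepsilon^q\big)\le\exp\big(\Lambda(a\lambda^s+a_*)\varepsilon^{-d/2}\big).$$
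Sum over the stages, let $\varepsilon\to0$, and then let $\lambda\to1$. ∎

### 4.2 The sharp upper bound in the interior

**Proposition 10.** *If $\mathcal A<\infty$ and $K\subset\operatorname{int}\Omega$ is a convex body, then*
$$\limsup_{\varepsilon\to0}\varepsilon^{d/2}H(\mathcal C_p,K,\varepsilon)\le\Lambda(\theta\mathcal A).$$

*Proof.* By (L), $\mathcal C_p|_K$ is uniformly bounded and uniformly Lipschitz. It is compact in $C(K)$, by Arzelà–Ascoli on an exhaustion of $\operatorname{int}\Omega$ and Fatou's lemma.

Fix $\tau>0$. Choose $\eta$ such that $P(X_\eta,Q,\beta)<(\theta+\tau)\beta^s$ for all large $\beta$. Fix $f\in\mathcal C_p$ and put $\rho=(\det D^2f)^\alpha\in L^1(\Omega)$.

Almost every $x\in\operatorname{int}K$ is a Lebesgue point of $\rho$ at which $f$ has a second order Taylor expansion. At such a point choose a positive definite matrix $A\ge D^2f(x)$ with $(\det A)^\alpha<\rho(x)+\tau$. For $\ell>0$ let $Ty=x+\ell A^{-1/2}y$. For convex $g$ put
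$$\tilde g(y)=\ell^{-2}\Big(g(x+z)-f(x)-\nabla f(x)\cdot z+\tfrac12z^{\mathsf T}(A-D^2f(x))z\Big),\qquad z=Ty-x .$$
This function is convex, and $\tilde f\to\omega$ uniformly on $2Q$ as $\ell\to0$. So for all sufficiently small $\ell$ we have $T(2Q)\subset K$, $|\tilde f-\omega|\le\eta/2$ on $2Q$, and
$$|TQ|(\det A)^\alpha\le\int_{TQ}(\rho+\tau)\le\frac\tau{\theta+\tau}.$$

Apply the Vitali covering theorem to these parallelepipeds $TQ$, in the form that allows the shape to depend on the point [19, Ch. IV, §3]. We obtain finitely many disjoint ones, $E_1,\dots,E_m$, such that $E_0=K\setminus\bigcup_{i\ge1}E_i$ has arbitrarily small measure. By (P3) we may arrange that $P(\mathcal C_p,E_0,\beta)<\tau\beta^s$ for all $\beta$.

Let $\ell_i,A_i$ be the parameters of $E_i$, and define
$$U_f=\Big\{g\in\mathcal C_p:\ \sup_K|g-f|<\tfrac12\eta\min_i\ell_i^2\Big\}.$$
For $g\in U_f$ and each $i\ge1$, the corresponding $\tilde g$ lies in $X_\eta$. By (P2), for large $\beta$,
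$$
\begin{aligned}
P(U_f,E_i,\beta)&\le P\big(X_\eta,Q,\beta\ell_i^{2q+d}(\det A_i)^{-1/2}\big)\\
&<(\theta+\tau)\beta^s|E_i|(\det A_i)^\alpha\le\beta^s(\theta+\tau)\int_{E_i}(\rho+\tau).
\end{aligned}
$$
Lemma 9 applies with $a_*=\tau$ and gives
$$\limsup_{\varepsilon\to0}\varepsilon^{d/2}H(U_f,K,\varepsilon)\le\Lambda\big((\theta+\tau)(\mathcal A+\tau|K|)+2\tau\big).$$
Finitely many of the sets $U_f$ cover $\mathcal C_p$, so the same bound holds for $\mathcal C_p$. Let $\tau\to0$. ∎

### 4.3 The sharp lower bound

The number $\theta$ is defined by a limit superior, so it gives lower bounds only along a sequence of scales. From one good scale we extract a random perturbation. Independent copies of it then give the lower bound at all small scales.

**Lemma 11.** *Let $0<\tau<\theta/2$. There are $\beta_0>0$ and a random continuous function $\xi:Q\to[0,2]$, with finitely many realizations, such that $\xi$ has compact support in $\operatorname{int}Q$, the function $(1+\tau)\omega+\xi$ is convex, and*
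$$\mathbb E\exp\Big(-\beta_0\int_Q|\xi-h|^q\Big)\le\exp\big(-(\theta-2\tau)\beta_0^s\big)\qquad\text{for all }h\in L^q(Q).$$

*Proof.* By (P3), choose a closed cube $Q'\subset\operatorname{int}Q$ with $P(X_1,Q\setminus Q',\beta)\le\tau\beta^s$ for all $\beta$. Choose $\chi\in C_c^\infty(\operatorname{int}Q)$ with $0\le\chi\le1$ and $\chi=1$ on $Q'$. Choose $\eta\in(0,1]$ with $2\eta D^2\chi\ge-\tau\,\mathrm{Id}$. By (P1),
$$\limsup_{\beta\to\infty}\beta^{-s}P(X_\eta,Q',\beta)\ge\theta-\tau .\tag{6}$$

For $\beta\ge1$, let $Y\subset X_\eta$ be a $1/\beta$-net in the sup-norm on $Q$ with $\log|Y|\lesssim\beta^{d/2}$. The functions in $X_\eta$ are uniformly bounded, so the centres in any cover of $Y$ may be truncated to the same bound. Increasing each $D_j$ by $C/\beta$ then gives a cover of $X_\eta$. Hence $P(Y,Q',\beta)\ge P(X_\eta,Q',\beta)-C$. Put
$$\Gamma=\frac{\exp P(Y,Q',\beta)}{1+\log|Y|}.$$
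By (6), $\log\Gamma\ge(\theta-\tau-o(1))\beta^s$ along a sequence $\beta\to\infty$.

We claim that some nonempty $S\subset Y$ satisfies
$$\frac{|S\cap B(h,D)|}{|S|}\le\frac{e^{\beta D}}\Gamma\qquad\text{for all }h,D,$$
where the balls are taken on $Q'$. Otherwise every nonempty $S$ admits a ball $B$ with $e^{\beta D}<\Gamma|S\cap B|/|S|$. Start with $S=Y$ and repeatedly remove the points in such a ball. This produces a cover of $Y$ with
$$\sum_je^{\beta D_j}<\Gamma\Big(1+\frac12+\dots+\frac1{|Y|}\Big)\le\exp P(Y,Q',\beta),$$
a contradiction.

Let $g$ be uniformly distributed on $S$. If $\Gamma\ge1$, then for every $h$,
$$\mathbb E\,e^{-\beta\int_{Q'}|g-h|^q}=\int_0^\infty e^{-y}\,\mathbb P\big(g\in B(h,y/\beta)\big)\,dy\le\int_0^\infty\min(e^{-y},\Gamma^{-1})\,dy=\frac{1+\log\Gamma}\Gamma .$$
For a sufficiently large $\beta=\beta_0$ in our sequence, this is at most $\exp(-(\theta-2\tau)\beta_0^s)$.

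Finally set $\xi=\max\{0,\ g-\omega+\eta(2\chi-1)\}$. Then $0\le\xi\le2$, and $\xi=0$ wherever $\chi=0$. The function
$$(1+\tau)\omega+\xi=\max\{(1+\tau)\omega,\ g+\tau\omega+\eta(2\chi-1)\}$$
is a maximum of two convex functions. On $Q'$ we have $\xi=g-\omega+\eta$, a fixed translate of $g$. So the estimate for $g$ implies the one for $\xi$. ∎

**Proposition 12.** *For every $\Omega$ and every $p\in(q,\infty]$,*
$$\liminf_{\varepsilon\to0}\varepsilon^{d/2}H(\varepsilon)\ge\Lambda(\theta\mathcal A).$$

*Proof.* Let $f$ be convex and smooth near $\Omega$, with $\|f\|_p<1$ and $\int(\det D^2f)^\alpha>0$. By the smoothing remark, the supremum of this integral over such $f$ is $\mathcal A$. Fix a small $\tau>0$ and take $\beta_0,\xi$ from Lemma 11.

Use Riemann sums on the open set where $D^2f$ is positive definite. They give finitely many disjoint cubes $R\subset\operatorname{int}\Omega$ and positive definite matrices $A_R$ such that $D^2f\ge(1+\tau)A_R$ on $R$ and
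$$\Sigma:=\sum_R|R|(\det A_R)^\alpha\ge(1+\tau)^{-d\alpha}\int_\Omega(\det D^2f)^\alpha-\tau .$$

For large $\beta$ define $\ell_R$ by $\beta\ell_R^{2q+d}(\det A_R)^{-1/2}=\beta_0$. Tile space by translates of $\ell_RA_R^{-1/2}Q$ and keep the tiles contained in $R$. As $\beta\to\infty$, the total number of tiles is
$$n=(1+o(1))\sum_R|R|\,\ell_R^{-d}(\det A_R)^{1/2}=(1+o(1))(\beta/\beta_0)^s\,\Sigma .$$
Write the tiles as $T_jQ$, where $T_jy=y_j+\ell_RA_R^{-1/2}y$. Let $\xi_j$ be independent copies of $\xi$. Define $g=f+\ell_R^2\,\xi_j\circ T_j^{-1}$ on $T_jQ$, and $g=f$ elsewhere.

The function $\ell_R^{-2}f\circ T_j-(1+\tau)\omega$ is convex on $Q$, so $g$ is convex on each tile. Also $g=f$ outside a compact subset of the union of the open tiles. Thus $g$ is locally convex, hence convex. Since $|g-f|\le2\max_R\ell_R^2\to0$, every realization of $g$ lies in $\mathcal C_p$ when $\beta$ is large.

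By independence, a change of variables and Lemma 11, every $h\in L^q(\Omega)$ satisfies
$$\mathbb P(\|g-h\|_q\le\varepsilon)\le e^{\beta\varepsilon^q}\,\mathbb E\,e^{-\beta\|g-h\|_q^q}\le\exp\big(\beta\varepsilon^q-n(\theta-2\tau)\beta_0^s\big).$$
The probabilities of the balls in any cover of $\mathcal C_p$ sum to at least one. Hence
$$H(\varepsilon)\ge(1+o(1))(\theta-2\tau)\Sigma\,\beta^s-\beta\varepsilon^q .$$
Optimize over $\beta$ using (5), let $\tau\to0$, and take the supremum over $f$. ∎

### 4.4 Conclusion

If $p<\infty$ and $J=\infty$, then $\mathcal A=\infty$ by (4), and Proposition 12 shows that the limit is infinite.

Now let $J<\infty$ and $p\le\infty$. By (2) and (3), $H(\varepsilon)\lesssim J^{1/\sigma}\varepsilon^{-d/2}$. Proposition 12 then gives $\Lambda(\theta\mathcal A)\lesssim J^{1/\sigma}<\infty$. For $p<\infty$, (4) is the reverse inequality.

Fix $\tau\in(0,1)$, and let $K$ be the convex hull of $M_1,\dots,M_k$. Then
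$$H(\varepsilon)\le H(\mathcal C_p,K,(1-\tau)\varepsilon)+H(\mathcal C_p,\operatorname{int}\Omega\setminus K,\tau\varepsilon).$$
Proposition 10 and (3) give
$$\limsup_{\varepsilon\to0}\varepsilon^{d/2}H(\varepsilon)\le(1-\tau)^{-d/2}\Lambda(\theta\mathcal A)+C\tau^{-d/2}\Big(\sum_{i>k}v_i^{1-\sigma}\Big)^{1/\sigma}.$$
Let $k\to\infty$ and then $\tau\to0$. Together with Proposition 12, this proves the limit formula.

It remains to check the two sufficient conditions for $J<\infty$.

*Polytopes.* The function $u$ increases with the domain, so by triangulation it suffices to treat the standard simplex. Let $y_0,\dots,y_d$ be the barycentric coordinates of a point $y$. By symmetry we may assume that $y_0$ is the largest. Then $K_y\supset\prod_{j=1}^d[-y_j/d,y_j/d]$, so $u(y)\gtrsim y_1\cdots y_d$. Since $\sigma<1$, $J$ is finite.

*The case $\gamma>1-1/d$.* Choose $p'<\infty$ with $1-1/d<1-1/p'\le\gamma$. By (1), the limit for the exponents $(p',1)$ is finite. So $\int u^{-\sigma'}<\infty$ for the corresponding $\sigma'\ge\sigma$. As $u$ is bounded, $J<\infty$. ∎

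## 5. Proof of Theorem 3

Let $\Omega$ be the unit ball and $\delta=\delta(x)=1-|x|^2$. Then $K_x=\{z:|z|^2+2|x\cdot z|\le\delta\}$. Consequently $\|z\|_x^2\asymp z^{\mathsf T}G_xz$, where
$$G_x=\frac{\mathrm{Id}}\delta+\frac{xx^{\mathsf T}}{\delta^2},\qquad G_x^{-1}=\delta\,(\mathrm{Id}-xx^{\mathsf T}),\qquad\det G_x=\delta^{-d-1}.$$
In particular $u\asymp\delta^{(d+1)/2}$. For small $t$, integration shows that $V(t)$ has order $t^\sigma$, $t^\sigma\log(1/t)$ or $t^{2/(d+1)}$, according as $\gamma$ is greater than, equal to, or less than $1-1/d$. Theorem 2 now gives the three orders in (1) for $p<\infty$.

From now on let $p=\infty$ and $q=d/(d-1)$, so that $\sigma=2/(d+1)$. For small $t$ put
$$L=\log(1/t),\qquad m=t^{\sigma-1},\qquad I=\{i:v_i>t\},\qquad\pi_i=v_i^{1-\sigma}.$$
Note that $t^{\sigma/q}=m^{-2/d}$ and that $\delta\asymp v_i^\sigma$ on $M_i^+$. Comparing sums with integrals as in (2), we get $\#\{i:v_i>y\}\lesssim y^{\sigma-1}$ for $y>0$, and
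$$|I|\lesssim m,\qquad\sum_{i\in I}\log\frac{v_i}t\lesssim m,\qquad\sum_{i\in I}\pi_i\asymp L,\qquad\sum_{i\notin I}v_i\lesssim t^\sigma .\tag{7}$$

**Lower bound.** The convex function $f=-L^{-1}\log(t^\sigma+\delta)$ satisfies $|f|\le1$. On $M_i^-$, $i\in I$, we have $\delta\gtrsim t^\sigma$, so
$$D^2f=\frac1L\Big(\frac{2\,\mathrm{Id}}{t^\sigma+\delta}+\frac{4xx^{\mathsf T}}{(t^\sigma+\delta)^2}\Big)\gtrsim\frac{G_x}L .$$
Apply Lemma 8 with $b_i=c/L$, $n_i=m\pi_i$ and $\Delta\asymp tL^{-q}$. Then $N\asymp mL$ and $(N\Delta)^{1/q}\asymp m^{-2/d}L^{-1/d}$. The resulting functions are bounded by $2$. So for $\varepsilon=cm^{-2/d}L^{-1/d}$,
$$H(\varepsilon)\gtrsim mL\asymp\varepsilon^{-d/2}\big(\log\tfrac1\varepsilon\big)^{1/2}.$$

**Upper bound.** It suffices to cover the functions $f\in\mathcal C_\infty$ that are smooth near $\Omega$. Let $\ell_i$ be an affine function minimizing $b_i=\operatorname{avg}_{M_i^+}|f-\ell_i|$. Then $b_i\le1$ and $\operatorname{avg}_{M_i^+}|\ell_i|\le2$.

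Apply the Poincaré inequality twice in John coordinates for $K_i$, and bound the norm of the positive semidefinite Hessian by its trace. This gives
$$b_i\lesssim\operatorname{avg}_{M_i^+}\operatorname{tr}(G_x^{-1}D^2f).$$
The vector field $(\mathrm{Id}-xx^{\mathsf T})\nabla f$ is tangent to $\partial\Omega$. Bounded overlap and two integrations by parts therefore give
$$\sum_i\pi_ib_i\lesssim\int_\Omega\operatorname{tr}\big((\mathrm{Id}-xx^{\mathsf T})D^2f\big)=(d+1)\int_\Omega x\cdot\nabla f=(d+1)\Big(\int_{\partial\Omega}f-d\int_\Omega f\Big)\lesssim1 .\tag{8}$$

Put $a=mL^{(d-1)/(2d+2)}$ and $n_i=1+\lfloor a\pi_ib_i^{d/(d+1)}\rfloor$ for $i\in I$. By Hölder's inequality, (7) and (8),
$$\sum_{i\in I}n_i\lesssim m+aL^{1/(d+1)}\lesssim mL^{1/2}.$$
So at most $\exp(CmL^{1/2})$ vectors $(n_i)$ occur. Fix one. Then $b_i\le(n_i/(a\pi_i))^{(d+1)/d}$. By Lemma 5, the functions $f-\ell_i$ are covered on $M_i$ by $e^{Cn_i}$ sup-norm balls of radius
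$$r_i=n_i^{1/q}(a\pi_i)^{-(d+1)/d}.$$

The affine functions $\ell_i$ are uniformly bounded on $M_i$ and lie in a space of dimension $d+1$. They therefore have an $r_i$-net on $M_i$ whose cardinality has logarithm
$$\lesssim\log(2+1/r_i)\lesssim\log L+\log(v_i/t).$$
By (7), these terms sum to at most $Cm\log L$. Altogether we use at most $\exp(CmL^{1/2})$ approximants.

Approximate by $0$ outside $\bigcup_{i\in I}M_i$. The $q$-th power of the total error is at most a constant times
$$t^\sigma+\sum_{i\in I}v_ir_i^q=t^\sigma+a^{-(d+1)/(d-1)}\sum_{i\in I}n_i\lesssim t^\sigma .$$
Hence $H(Cm^{-2/d})\lesssim mL^{1/2}$, which is the required bound. ∎
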